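# Selection of parametrically forced quasipatterns by 1:2 resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametrically forced waves can form quasipatterns when the driven mode is in 1:2 resonance with a weakly damped second harmonic. Rucklidge and Silber found 12-, 14- and 20-fold examples numerically in a model PDE. They asked why the wavevectors should be evenly spaced, and why one order should be favoured over another. We answer both questions for their PDE, near onset and at small damping ε. The free energy of the amplitude equations is minimised over all numbers, directions and amplitudes of waves, including continuous spectra. Every minimiser consists of N evenly spaced waves of equal amplitude, with N within ½ + o(1) of an explicit multiple of ε^(−1/2). Thus a single forcing frequency can select any sufficiently large even order. At exact resonance with Hamiltonian coupling, the stable orders fill one octave. Finally, we prove a sharp bound on the mean intensity of all solutions of the PDE on the plane that have weakly nonlinear amplitude. Only solutions that locally resemble the selected quasipattern approach this bound.

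## 1. Introduction

A layer of liquid that is shaken vertically with enough force becomes covered in standing waves. In a wide container, waves in all directions become unstable together, and nonlinear effects decide which survive. Often the survivors are equally strong and evenly spaced in angle. Four or more such waves make a *quasipattern*, and 8-, 10- and 12-fold examples have been seen in experiments [1–3].

The usual explanation starts from cubic amplitude equations, which have a free energy [4, 5]. Newell and Pomeau [5] observed that weak cross-coupling favours states with many waves, which they called *turbulent crystals*. Zhang and Viñals [6] found that Faraday waves have weak cross-coupling near 1:2 resonance, and Chen and Viñals [7] carried the calculation over to the Navier–Stokes equations. These two calculations compare regular patterns with one another, so even spacing is assumed. The same assumption is made in Wolf's study of sharply peaked coupling in a model of the visual cortex [8].

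Rucklidge and Silber [9] introduced a model PDE in order to design patterns through the choice of forcing. With three tuned frequencies they obtained a 12-fold quasipattern. With one frequency and 1:2 resonance they obtained approximate 12-, 14- and 20-fold quasipatterns, but this mechanism did not appear to single out an order. They left open why the waves should be evenly spaced, and what determines their number.

Later rigorous work has concentrated on existence. The small divisor problem has been overcome for the Swift–Hohenberg equation [10] and for convection [11]. Approximate quasipatterns have been constructed for a forced fluid film [12], and time-dependent ones by methods that avoid small divisors [13]. These results start from a prescribed set of wavevectors. We know of no earlier proof that 1:2 resonance selects a quasipattern from among all possible spectra.

The goal of this paper is to give such a proof for the PDE of [9]. Section 2 sets out the minimisation problem, and sections 3–5 give the model and its linear and weakly nonlinear theory. Section 6 contains the main result, Theorem 1: at small damping $\varepsilon$, every minimiser is exactly a regular $2N$-fold quasipattern, with
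$$|N-\nu_*/\sqrt\varepsilon|\le\tfrac12+O(\varepsilon^{1/4}),$$
where $\nu_*$ solves an explicit scalar equation. The proof begins with the linear programming method of Cohn and Kumar [14]. Edwin [15] has applied that method to a closely related energy on the line.

In section 7 we find which other orders are stable, and compare with the simulations of [9]. In section 8 we leave the truncated equations and show that the selected quasipattern has the greatest mean intensity among small solutions of the PDE itself, with no assumption of periodicity or quasiperiodicity. This is a version of the extremum principle of Malkus and Veronis [16] and Busse [17] for convection. Section 9 discusses the scope of the results.

## 2. Theoretical background

Consider subharmonic standing waves with critical wavevectors $\mathbf k_j$, in distinct directions $\theta_j\in\mathbb R/\pi\mathbb Z$. When the forcing is $1+\lambda$ times critical, their amplitudes obey, to cubic order,
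$$\dot A_j=A_j\Big(\sigma\lambda-a|A_j|^2-a\sum_{l\ne j}B(\theta_j-\theta_l)|A_l|^2\Big).\tag{2.1}$$
We take $\sigma,\lambda,a>0$. The coupling function $B$ is smooth, even and $\pi$-periodic, and $B(0)=2$.

A pattern is described by its angular spectrum $m=\sum|A_j|^2\delta_{\theta_j}$, of total mass $|m|$. The equations decrease the free energy
$$\mathcal F=-\sigma\lambda|m|+\tfrac12a\,\mathcal E(m),\qquad 
\mathcal E(m)=\iint B(\theta-\theta')\,dm\,dm-\sum_\theta m(\{\theta\})^2 .$$
We allow $m$ to be any finite positive measure. Lemma 3 below shows that this is the correct extension to continuous spectra.

Let $E_{\min}$ be the minimum of $\mathcal E(m)/|m|^2$. It is attained, because $\sum m(\{\theta\})^2$ is the $m\times m$ measure of a closed set, and so $\mathcal E$ is weakly lower semicontinuous. If $E_{\min}<0$, then $\mathcal F$ is unbounded below. If $E_{\min}>0$, the minimisers of $\mathcal F$ are the minimisers of this ratio with mass $\sigma\lambda/(aE_{\min})$.

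An *$N$-star* consists of $N$ equal masses $\rho$ at spacing $\pi/N$. It represents a $2N$-fold pattern. Define
$$S_1(n)=\sum_{j=0}^{N-1}B\Big(\frac{j\pi}N\Big)\cos\frac{2\pi jn}N-1,\qquad
S_2(\theta)=1+\sum_{j=0}^{N-1}\Big\{B\Big(\theta+\frac{j\pi}N\Big)-B\Big(\frac{j\pi}N\Big)\Big\}.$$
The star is an equilibrium when $a\rho S_1(0)=\sigma\lambda$. Perturbations of its moduli have eigenvalues $-2a\rho S_1(n)$, a new wave in direction $\theta$ has growth rate $-a\rho S_2(\theta)$, and the phases are neutral. We call the star *stable* if $S_1$ and $S_2$ are everywhere positive, and *unstable* if either takes a negative value.

These strict inequalities survive small changes in the directions, so every stable star is surrounded by stable irregular equilibria. Local stability therefore cannot explain even spacing.

## 3. The model PDE

With single-frequency forcing and no fourth derivatives, as in section 8 of [9], the model is
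$$U_t=(\mu+i\omega)U+(\alpha+i\beta)\nabla^2U+Q_1U^2+Q_2|U|^2+C|U|^2U+iF\cos t\,\mathrm{Re}\,U,\tag{3.1}$$
where $U(\mathbf x,t)$ is complex and $\mathbf x\in\mathbb R^2$. We place it close to 1:2 resonance by setting
$$\mu=-\varepsilon\mu_0,\qquad\alpha=\varepsilon\alpha_0,\qquad\beta=-\tfrac16,\qquad\omega=\tfrac13+\tfrac1{18}\varepsilon D.$$
Here $\mu_0,\alpha_0>0$ are normalised by $6(\mu_0+4\alpha_0)=1$. These constants, the real detuning $D$ and the complex coefficients $Q_1,Q_2,C$ are fixed as $\varepsilon\to0$.

Suppose that $Q_1Q_2\ne0$, and put
$$\zeta=\sqrt{D+i},\qquad\phi=\arg\zeta\in(0,\pi/2),\qquad\eta=\arg(-Q_1Q_2\zeta^2).$$
We assume throughout that $0<\eta<\pi$, which makes stripes supercritical (Lemma 1). Hamiltonian quadratic terms have $Q_2=-2\bar Q_1$, so that $\eta=2\phi$. We will use the real-linear functional
$$\ell(w)=\mathrm{Re}\,w-\cot\eta\;\mathrm{Im}\,w=|w|\,\frac{\sin(\eta-\arg w)}{\sin\eta}.\tag{3.2}$$

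## 4. Linear theory

Identify $\mathbb C$ with $\mathbb R^2$, with dot product $p\cdot q=\mathrm{Re}(\bar pq)$. A standing wave of squared wavenumber $\kappa$ satisfies
$$\mathcal L_\kappa P:=\dot P+(\Gamma-i\Omega)P-iF\cos t\,\mathrm{Re}\,P=0,\qquad\Gamma=-\mu+\alpha\kappa,\quad\Omega=\omega-\beta\kappa.$$
Let $F=\varepsilon F_0$ with $F_0$ bounded. Since $d|P|^2/dt\le2(F-\Gamma)|P|^2$, all $\kappa$ beyond a fixed value are uniformly damped.

For bounded $\kappa$, the monodromy matrix has determinant $e^{-4\pi\Gamma}$ and is within $O(\varepsilon)$ of rotation by $2\pi\Omega$. Its multipliers are therefore non-real, with modulus $e^{-2\pi\Gamma}$, unless $\Omega=n/2+\varepsilon y$ for an integer $n\ge1$ and bounded $y$. In that case put $P=e^{int/2}p$. The period map for $p$ is $I+2\pi\varepsilon\mathcal A$, where $\mathcal A$ is analytic in $(y,F_0,\varepsilon)$ and
$$\mathcal Ap=(-\Gamma/\varepsilon+iy)p+\tfrac i4\delta_{n1}F_0\bar p+O(\varepsilon).$$

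Only $n=1$ can be unstable. There the eigenvalues at $\varepsilon=0$ are $-(\mu_0+\alpha_0)\pm(F_0^2/16-y^2)^{1/2}$, and the larger has a nondegenerate maximum at $y=0$. By the implicit function theorem, onset occurs at
$$F_c=4\varepsilon(\mu_0+\alpha_0)+O(\varepsilon^2),\qquad\Omega(\kappa_c)=\tfrac12+O(\varepsilon^2).$$
At onset there is a simple multiplier $-1$ at $\kappa_c$, and all other multipliers lie inside the unit circle.

For $F=(1+\lambda)F_c$ and $\kappa$ near $\kappa_c$, write the critical multiplier as $-e^{2\pi s(\kappa,\lambda)}$. Both $s(\kappa_c,\lambda)$ and $\max_\kappa s$ equal $\sigma\lambda+O(\lambda^2)$, with $\sigma>0$.

Let $P_\kappa(t)$ and $\tilde P_\kappa(t)$ be the corresponding Floquet function and its adjoint. They change sign after time $2\pi$. We normalise them so that $\tilde P_\kappa\cdot P_\kappa=1$ and $|P_\kappa|^2$ has mean 1. Their values $P$ and $\tilde P$ at onset both equal $P_0+O(\varepsilon)$, where $P_0=e^{i(t/2+\pi/4)}$.

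## 5. Weakly nonlinear theory

Let $\mathcal N(U,V)=Q_1UV+Q_2\,\mathrm{Re}(U\bar V)$ and $\Lambda=-\nabla^2$. At first order $U=Pv$, with $v=\sum A_je^{i\mathbf k_j\cdot\mathbf x}+c.c.$ The second-order term is $W_\Lambda v^2$, where $W_\kappa$ is the $2\pi$-periodic solution of $\mathcal L_\kappa W_\kappa=\mathcal N(P,P)$ at $F_c$. This solution exists and is smooth in $\kappa$, since $+1$ is never a multiplier.

At third order, solvability requires $v_t-\sigma\lambda v$ to equal the critical part of $v\,G(\Lambda)v^2$, where
$$G(\kappa)=\frac1{2\pi}\int_0^{2\pi}\tilde P\cdot\big(2\mathcal N(P,W_\kappa)+C|P|^2P\big)\,dt.$$
Four vectors of equal length sum to zero only in opposite pairs. Collecting terms therefore gives (2.1), with
$$-a=2G(0)+G(4\kappa_c),\qquad -aB(\theta)=2\big(G(0)+G_+(\theta)+G_-(\theta)\big),\tag{5.1}$$
where $G_+=G(4\kappa_c\cos^2\frac\theta2)$ and $G_-=G(4\kappa_c\sin^2\frac\theta2)$.

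Write $R=O_2(\delta)$ if $R$, $\theta R'$ and $\theta^2R''$ are all $O(\delta)$, uniformly for $0\le\theta\le\pi/2$. The following is proved in Appendix A.

**Lemma 1.** *For small $\varepsilon$ we have $a>0$ and*
$$B(\theta)=2\,\ell\Big(\frac{\zeta^2}{\zeta^2+\theta^2/\varepsilon}\Big)+O_2(\varepsilon).\tag{5.2}$$

In the Hamiltonian case with $D=0$, the leading term is $2/(1+\theta^4/\varepsilon^2)$. In general it need not be monotonic or positive.

## 6. Turbulent crystals: selecting the order

For $\nu>0$, put $z=\nu\zeta$ and
$$e(\nu)=\frac{2\ell(z\coth z)-1}\nu,\qquad\text{so that}\qquad e'(\nu)=\frac{1-2\ell(z^2/\sinh^2z)}{\nu^2}.$$
Let $\nu_*$ be the smallest positive root of
$$\ell(z^2/\sinh^2z)=\tfrac12.\tag{6.1}$$
To see that it exists, note that
$$\psi(\nu):=\arg\frac{\sinh z}z=\sum_{n\ge1}\arg\Big(1+\frac{\nu^2\zeta^2}{\pi^2n^2}\Big)$$
increases strictly from 0 to $\infty$. By (3.2), the left side of (6.1) starts at 1 and vanishes when $\eta+2\psi=\pi$. Hence $\nu_*$ exists, and
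$$\eta+2\psi(\nu_*)<\pi.\tag{6.2}$$

**Theorem 1.** *Suppose that $e(\nu_*)>0$. This holds whenever $\eta\ge2\phi$, and in particular for Hamiltonian quadratic terms at every detuning. For all sufficiently small $\varepsilon$, every minimiser of $\mathcal F$ over positive measures is a stable $N$-star, with*
$$\Big|N-\frac{\nu_*}{\sqrt\varepsilon}\Big|\le\frac12+O(\varepsilon^{1/4}),\qquad E_{\min}=e(\nu_*)\sqrt\varepsilon+O(\varepsilon).$$
*If instead $e(\nu_*)<0$, then $\mathcal F$ is unbounded below for small $\varepsilon$.*

This gives a design rule. For every large $N$, the choice $\varepsilon=(\nu_*/N)^2$ makes the $2N$-fold quasipattern the only minimiser, up to rotation and phases.

### 6.1. Splitting the coupling function

In the rest of this section $z=\nu_*\zeta$ and $S=z^2/\sinh^2z$. Define
$$K(x)=\ell\Big(\frac{z^2}{z^2+\pi^2x^2}\Big),\qquad g(x)=\frac{\sin^2\pi x}{\pi^2x^2}\,\ell\Big(\frac{Sz^2}{z^2+\pi^2x^2}\Big),$$
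$$H(\xi)=2\int_0^{1-|\xi|}\ell(S\sinh^2\tau z)\,d\tau\quad(|\xi|\le1),$$
with $H=0$ elsewhere. Equation (6.1) gives $g(0)=\frac12$ and $H(0)=\frac12\nu_*e(\nu_*)$.

**Lemma 2.** *The Fourier transform $\int(K-g)e^{-2\pi i\xi x}dx$ equals $H(\xi)$. If $\eta\ge2\phi$, then $e(\nu_*)>0$. If $e(\nu_*)>0$, then $H>0$ on $(-1,1)$, and $g>0$ except for nondegenerate double zeros at the nonzero integers.*

*Proof.* Put $y=\pi x$. Exchanging the order of integration gives
$$\int H(\xi)e^{2\pi i\xi x}d\xi=\ell\Big(\frac Sy\int_0^1(\cosh2\tau z-1)\sin\big(2y(1-\tau)\big)\,d\tau\Big)=\ell\Big(S\,\frac{y^2\sinh^2z-z^2\sin^2y}{y^2(z^2+y^2)}\Big),$$
and this is $K(x)-g(x)$.

Let $\vartheta=\eta-2\phi+2\psi(\nu_*)$. By (3.2), the integrand defining $H$ has the sign of $\sin(\vartheta-2\psi(\tau\nu_*))$. As $\tau$ goes from 0 to 1, this angle decreases strictly from $\vartheta<\pi$ to $\eta-2\phi>-\pi$. So the integrand changes sign at most once, from positive to negative. If $\eta\ge2\phi$, it is positive throughout.

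If $H(0)>0$, it follows that $\vartheta>0$ and that every partial integral is positive. Finally, the second factor of $g$ has the sign of $\sin(\vartheta+\arg(z^2+\pi^2x^2))$. This angle lies in $(\vartheta,\vartheta+2\phi]$, which is contained in $(0,\pi)$ by (6.2). ∎

Now set $L=\nu_*/\sqrt\varepsilon$ and $x=L\theta/\pi$, so that the directions form a circle of length $L$. Normalise $|m|=L$, and let $K_L$ and $g_L$ be the $L$-periodisations of $K$ and $g$. Since $K^{(p)}(x)=O(|x|^{-2-p})$, Lemma 1 gives
$$\tfrac12B=K_L+r,\qquad|x^pr^{(p)}(x)|\le cL^{-2}\quad(|x|\le L/2,\ p=0,1,2).\tag{6.3}$$
Here and below, $c$ denotes positive constants independent of $L$.

Thus $\frac12\mathcal E=J+\iint r\,dm\,dm$, where $J=\iint K_L\,dm\,dm-\frac12\sum m(\{x\})^2$. Let $\hat m(n)=\int e^{-2\pi inx/L}dm$. Lemma 2 and Poisson summation give $J=H(0)L+\mathcal D$, with
$$\mathcal D(m)=\frac1L\sum_{n\ne0}H\Big(\frac nL\Big)|\hat m(n)|^2+\iint_{x\ne x'}g_L(x-x')\,dm\,dm+\big(g_L(0)-\tfrac12\big)\sum m(\{x\})^2.\tag{6.4}$$
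For the $N$-star $m_N$, the partial fraction expansion of $\coth$ gives
$$J(m_N)=\tfrac12L\nu_*\,e(\nu_*N/L).\tag{6.5}$$
Taking $N$ nearest to $L$ proves the last assertion of Theorem 1, since the term involving $r$ is $O(1)$.

From now on $e(\nu_*)>0$, so all three terms in (6.4) are nonnegative. The identities (6.4) and (6.5) hold for every $L>0$. With $N=1$ they give $e(\nu_*/L)-e(\nu_*)\ge4Lg(L)/\nu_*$. Letting $L\to1$ shows that $e''(\nu_*)>0$.

### 6.2. Even spacing

The splitting alone does not identify the minimiser, because $L$ need not be an integer and $r$ is not zero. Let $m$ be a minimiser, and let $L\to\infty$.

*Step 1: $\mathcal D(m)\to0$.* Compare $m$ with the star whose $N$ is nearest to $L$. By (6.5), that star has $\mathcal D=O(1/L)$. By (6.3), it follows that $\mathcal D(m)=O(1)$. Hence $\hat m(n)/L\to0$ for each $n\ne0$, so $m/L$, as a measure in $\theta$, tends to the uniform distribution.

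The functions $R(\theta)=L^2r(L\theta/\pi)$ are uniformly bounded, and are equicontinuous away from $\theta=0$. Therefore $\iint r\,dm\,dm$ differs from the mean of $R$ by $o(1)$. The same holds for the star. Repeating the comparison gives $\mathcal D(m)\to0$.

*Step 2: $m$ is everywhere close to a lattice.* Regard $m$ as a periodic measure on $\mathbb R$. Let $f$ be a Schwartz function whose Fourier transform has compact support in $(-1,1)$. The first term of (6.4) and the Cauchy–Schwarz inequality give
$$\sup|f*m-\hat f(0)|\le c_f\,\mathcal D(m)^{1/2}\to0.\tag{6.6}$$
Choosing $f\ge0$ shows that $m$ has uniformly bounded mass on unit intervals. So every sequence of translates has a subsequence converging vaguely to some $m_\infty$.

By the second term of (6.4), $\iint_{x\ne x'}g\,dm_\infty dm_\infty=0$. Thus $m_\infty$ is supported in a set $x_0+\mathbb Z$. Now take $f(x)=f_0(x)\sin(\pi x)/(\pi x)$, where $f_0(0)=1$ and $\hat f_0$ is supported in $(-\frac14,\frac14)$. Then $f(j)=\delta_{j0}$ and $\hat f(0)=1$, so (6.6) gives $m_\infty=\sum_j\delta_{x_0+j}$.

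On an interval $I$ of length $\frac12$, positivity of $g$ gives $m(I)^2-\sum_{x\in I}m(\{x\})^2\le c\mathcal D$. So the mass near each $x_0+j$ lies in a single atom, apart from $o(1)$.

The translates were arbitrary, so these conclusions are uniform around the circle. The atoms of mass greater than $\frac12$ have masses $1+o(1)$ and gaps $1+o(1)$. The rest of $m$ has mass $o(1)$ on each unit interval.

*Step 3: there is no other mass.* Vary $m$ to $(1+tf)m$, with $f$ bounded and $\int f\,dm=0$. Minimality gives, for $m$-almost every $x$,
$$\tfrac12(B*m)(x)-\tfrac12m(\{x\})=\frac{\mathcal E(m)}{2L}=H(0)+o(1).$$
Suppose that the rest of $m$ is nonzero along a sequence $L\to\infty$. Choose a point that satisfies this equation and is not a large atom, and translate it to 0.

We have $|B|\le c/(1+x^2)$ for $|x|\le L/2$. By Step 2, along a subsequence the left side therefore tends to
$$\sum_jK(x_0+j)=H(0)+\sum_jg(x_0+j).\tag{6.7}$$
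The last sum is positive for every $x_0$, including the integers, since $g(0)=\frac12$. This is a contradiction. Hence $m$ consists of $N$ atoms, and $N/L\to1$.

*Step 4: the atoms are exactly regular.* Label their positions and masses by $x_j$ and $\rho_j$, with $x_{j+N}=x_j+L$ and $\rho_{j+N}=\rho_j$. Consider the convex set of all such configurations with mass $L$ and
$$|\rho_j-1|\le\delta,\qquad|x_{j+1}-x_j-1|\le\delta.$$
Take an $N$-periodic variation $(w_j,u_j)$ of $(\rho_j,x_j)$, with $\sum w_j=0$. Put $d_{jn}=u_{j+n}-u_j$ and $\|(w,u)\|^2=\sum_{j=1}^N(w_j^2+d_{j1}^2)$. The second derivative of $J$ is
$$\sum_jw_j^2+\sum_{j=1}^N\sum_{n\ne0}\Big\{2w_jw_{j+n}K+2(w_j\rho_{j+n}+w_{j+n}\rho_j)\,d_{jn}K'+\rho_j\rho_{j+n}\,d_{jn}^2K''\Big\},$$
with $K$ and its derivatives evaluated at $x_{j+n}-x_j$.

Replace this argument by $n$, and each $\rho_j$ by 1. The value of $K^{(p)}$ changes by $O(\delta|n|^{-2-p})$, while $\sum_jd_{jn}^2\le n^2\sum_jd_{j1}^2$. So the whole expression changes by $O(\delta)\|(w,u)\|^2$, uniformly in $N$.

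The new expression is the second derivative of $J$, and hence of $\mathcal D$, at the unit lattice on a circle of length $N$. Every term of (6.4) vanishes there. The second derivative is therefore at least
$$\frac2N\sum_{0<|n|\le N/2}H\Big(\frac nN\Big)\Big|\hat w(n)-\frac{2\pi in}N\hat u(n)\Big|^2+2g''(1)\sum_jd_{j1}^2,$$
where the hats denote discrete Fourier sums.

In this range $H$ is bounded below by a positive constant, and $2\pi|n|/N\le\frac\pi2|e^{2\pi in/N}-1|$. Parseval's identity then gives the lower bound $c\|(w,u)\|^2$. By (6.3), the term involving $r$ contributes $O(L^{-2})\|(w,u)\|^2$ for each $|n|\le N/2$, and so $O(L^{-1})\|(w,u)\|^2$ in total.

For small fixed $\delta$ and large $L$, it follows that $\mathcal E$ is strictly convex on this set, apart from rigid rotation. The set contains the minimiser $(\rho_j,x_j)$ and its relabelling $(\rho_{j+1},x_{j+1})$, which is also a minimiser. Their difference must have norm zero. Thus all the masses are equal and all the gaps are equal, so $m$ is a star.

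### 6.3. The number of waves

By (6.5),
$$\tfrac12\mathcal E(m_N)=\tfrac12L\nu_*e(N\sqrt\varepsilon)+T_N,\qquad T_N=\frac1N\sum_{j\bmod N}R(j\pi/N),$$
where $R=O_2(1)$. We claim that $T_{N+1}-T_N=O(N^{-3/2})$.

Split $R$ with a smooth cutoff at $|\theta|\sim\theta_0=N^{-1/2}$. The second derivative of the outer part has $L^1$ norm $O(1/\theta_0)$. By the trapezoidal rule, both of its sums are within $O(N^{-2}/\theta_0)$ of its mean. The inner part contributes $O(N\theta_0)$ terms, each with $N$-derivative $O(N^{-2})$. Both errors are $O(N^{-3/2})$, which proves the claim.

Comparing the minimiser with the stars $N\pm1$ now gives
$$e'\big((N+\tfrac12)\sqrt\varepsilon\big)\ge-cL^{-3/2},\qquad e'\big((N-\tfrac12)\sqrt\varepsilon\big)\le cL^{-3/2}.$$
Since $N\sqrt\varepsilon\to\nu_*$ and $e''(\nu_*)>0$, we obtain $|N-L|\le\frac12+O(L^{-1/2})$. The stated value of $E_{\min}$ follows.

For stability, put $\xi=n/N\in[0,1]$ and $x=N\theta/\pi$. Lemmas 1 and 2 and (6.7) give, uniformly,
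$$S_1=2H(\xi)+2H(1-\xi)+o(1),\qquad S_2=2\sum_jg(x+j)+o(1).$$
Both are bounded below by a positive constant. This completes the proof of Theorem 1. ∎

## 7. Turbulent crystals: the range of stable orders

We now take $D=0$ and $Q_1Q_2$ real and negative, as in the simulations of [9]. Then $\ell=\mathrm{Re}$, and $z=\nu\zeta=y(1+i)$ with $y=\nu/\sqrt2$. Let
$$b(\nu)=\mathrm{Re}\frac z{\sinh z}=\frac{y(\sinh y\cos y+\cosh y\sin y)}{\sinh^2y+\sin^2y}.$$

**Theorem 2.** *The equation $b(\nu)=\frac12$ has a unique positive root $\nu_1$. Let $\varepsilon\to0$ with $N\sqrt\varepsilon\to\nu\in(0,\infty)$. The $N$-star is eventually stable if $\nu_1/2<\nu<\nu_1$, and eventually unstable if $\nu<\nu_1/2$ or $\nu>\nu_1$.*

*Proof.* We have $b=|z/\sinh z|\cos\psi$, and the modulus is decreasing by the product formula. So $b$ decreases strictly from 1 to 0 as $\psi$ rises to $\pi/2$. It then remains negative up to $y=\pi$, where $\psi=3\pi/4$. For $y\ge\pi$ we have $|b|\le\sqrt2y/\sinh y<\frac12$. Hence $\nu_1$ is unique, and $\psi(\nu_1)<\pi/2$.

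Summing (5.2) gives the uniform limits
$$S_1\to2\,\mathrm{Re}\frac{z\cosh\tau z}{\sinh z}-1,\qquad S_2\to1-2\big(\Phi(0)-\Phi(x)\big),\qquad\Phi(x)=\mathrm{Re}\frac{z\sinh z\cosh z}{\sinh^2z+\sin^2\pi x},$$
where $\tau=|1-2n/N|$ and $x=N\theta/\pi$. At $\tau=0$ the first limit is $2b(\nu)-1$. At $x=\frac12$ the second is $1-2b(2\nu)$. This proves both instabilities.

Now let $\nu_1/2<\nu<\nu_1$. The $\tau$-derivative of the first limit has the sign of $\sin(\psi(\nu)-\psi(\tau\nu))\ge0$, so that limit is positive on $[0,1]$.

For the second limit, put $p=\sin^2\pi x$. Then
$$\Phi(x)-\Phi(\tfrac12)=(1-p)\,\frac{|\sinh z|^4\,b(2\nu)+p\,\mathrm{Re}(z\tanh z)}{|\sinh^2z+p|^2},\qquad \mathrm{Re}(z\tanh z)=y\,\frac{\sinh2y-\sin2y}{\cosh2y+\cos2y}>0.$$
If $b(2\nu)\ge0$, the minimum of $\Phi$ is at $x=\frac12$, and the limit of $S_2$ is positive.

If $b(2\nu)<0$, then $3\pi/8<y<7\pi/8$. This is because the numerator of $b$ is positive on $(0,3\pi/4]$ and negative at $7\pi/8$. In the Fourier series
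$$\Phi(0)-\Phi(x)=4\nu\sum_{l\ge1}e^{-2ly}\cos(2ly-\pi/4)\sin^2\pi lx,$$
the first term is then nonpositive. The other terms sum to at most $4\sqrt2\,ye^{-4y}/(1-e^{-2y})<\frac12$. So the limit of $S_2$ is again positive. ∎

In this case the two scalar equations give $\nu_*\approx1.737$ and $\nu_1\approx2.447$. The parameters in [9] are $\mu=-0.005$ and $\alpha=0.001$, so $\varepsilon=0.054$. The asymptotic formulae compare with that paper as follows.

| | Asymptotic formula | Reported in [9] |
|---|---|---|
| Least free energy | $2\nu_*/\sqrt\varepsilon\approx15$ | Broad minimum near orders 14 and 16 |
| Stable orders | $10.5<2N<21.1$, that is, 12, 14, 16, 18, 20 | 12, 14 and 20 found; 16 and 18 suggested |

This comparison is only illustrative. We have not shown that $0.054$ is small enough for the theorems to apply, and the simulations were 10–30% above onset.

## 8. Solutions of the PDE: patterns of greatest intensity

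Fix parameters, including $\varepsilon$, for which the first conclusion of Theorem 1 holds. For a bounded solution of (3.1) on $\mathbb R^2\times[0,\infty)$, let $I(U)$ be the upper limit of the mean of $|U|^2$ over $[-X,X]^2\times[0,t]$ as $X,t\to\infty$.

To describe the solution at a typical place and time, take boxes that realise this limit. Consider the translates of $U/\sqrt\lambda$ by points $(\mathbf x,2\pi n)$ drawn uniformly from each box. By parabolic regularity, a subsequence of their probability laws converges, in the topology of locally uniform convergence. We call the limit an *ensemble* of $U$. It is carried by rescaled solutions defined for all time, and is invariant under spatial translations and time shifts by $2\pi$.

**Theorem 3.** *Let $I_*=2\sigma/(aE_{\min})$, and fix $M>0$.*

*(a) As $\lambda\downarrow0$, all solutions with $|U|\le M\sqrt\lambda$ satisfy $I(U)\le(I_*+o(1))\lambda$, uniformly.*

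*(b) If $I(U)/\lambda\to I_*$ along a sequence of such solutions, every limit of their ensembles is carried by the functions*
$$\sqrt{2I_*/N}\;P(t)\sum_{j=1}^N\cos(\mathbf k_j\cdot\mathbf x+\varphi_j),$$
*where the $\mathbf k_j$ are the wavevectors of a minimising star from Theorem 1.*

*(c) Given a stable star and a tolerance, there is a square periodic domain with the following property for all small $\lambda>0$. Solutions from an open set of initial data remain for all time within $O(\lambda)$ of an $N$-wave pattern, up to phases. The directions and rescaled amplitudes of this pattern are within the tolerance of those of the star. In particular, (a) is sharp when $M$ is large enough.*

### 8.1. An energy inequality

Put $\delta=\sqrt\lambda$ and $u=U/\delta$, so that
$$\mathcal L_\Lambda u=\delta\mathcal N(u,u)+\delta^2C|u|^2u.$$
Let $\mathbb E$ denote expectation in an ensemble, and let $\langle\cdot\rangle$ include an average over one period. Estimates of fields are in the norm $\langle|\cdot|^2\rangle^{1/2}$, as $\lambda\to0$. We use the standard fact that the frequencies of a product of bounded stationary fields lie in the sum of the spectra of the factors.

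The operator $\Lambda$ is self-adjoint, and commutes with the unitary time shift $T$ by $2\pi$. By variation of constants, inverting $\mathcal L_\Lambda$ amounts to inverting $T$ minus the monodromy matrix. By section 4, the inverse is uniformly bounded for small $\lambda$, outside any fixed neighbourhood of the point $(\kappa_c,-1)$ of the joint spectrum.

Let $\Pi=\chi_1(\Lambda)\chi_2(T)$, with smooth real cutoffs equal to 1 near this point. Take $\chi_1$ supported where $P_\kappa$ is defined. Take $\chi_2$ symmetric under conjugation and supported within an angle $\pi/4$ of $-1$. Then
$$u=\Pi u+\delta w,\qquad w=\mathcal L_\Lambda^{-1}(1-\Pi)\big(\mathcal N(u,u)+\delta C|u|^2u\big)=O(1).$$

Define $v=\tilde P_\Lambda\cdot\Pi u$ and $V=\Pi(\tilde P_\Lambda v)$. The filters have integrable kernels, so $\Pi u$, $v$ and $V$ are uniformly bounded pointwise. Moreover,
$$v_t=s(\Lambda,\lambda)v+\tilde P_\Lambda\cdot\Pi\big(\delta\mathcal N(u,u)+\delta^2C|u|^2u\big).\tag{8.1}$$

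Using narrower cutoffs shows that the spectrum of $u$ concentrates at $(\kappa_c,-1)$. The component of $\Pi u$ in the damped Floquet direction is $O(\delta)$. Hence
$$u=Pv+o(1),\qquad V=\tilde Pv+o(1),\qquad v_t=o(1).\tag{8.2}$$

The $T$-spectrum of $v^2$ lies within an angle $\pi/2$ of $+1$, so $\Pi W_\Lambda v^2=0$. By (8.2), $\mathcal L_\Lambda W_\Lambda v^2=\mathcal N(u,u)+o(1)$. Applying $\mathcal L_\Lambda^{-1}(1-\Pi)$ gives
$$w=W_\Lambda v^2+o(1).\tag{8.3}$$

Multiply (8.1) by $v$ and average. The left side vanishes by stationarity. So does $\langle V\cdot\mathcal N(\Pi u,\Pi u)\rangle$, since no product of three points in the support of $\chi_2$ equals 1. Dividing by $\lambda$ and using $s\le\sigma\lambda+O(\lambda^2)$ leaves
$$0\le\sigma\langle v^2\rangle+\big\langle V\cdot\big(\mathcal N(u+\Pi u,w)+C|u|^2u\big)\big\rangle+o(1).$$
Substitute (8.2) and (8.3), using the pointwise bounds to control the products. With $v$ now evaluated at $t=0$, we find
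$$0\le\sigma\,\mathbb Ev^2+\mathbb E\big[v^2G(\Lambda)v^2\big]+o(1),\qquad I(U)/\lambda=\mathbb Ev^2+o(1).\tag{8.4}$$

The fields $v$ are uniformly bounded and band-limited. Along a subsequence their laws converge to that of a bounded stationary field with $\Lambda v=\kappa_cv$. On $v^2$, the operator $G(\Lambda)$ acts by convolution with a fixed Schwartz function, so (8.4) passes to the limit.

### 8.2. Fourier spectra of the limiting fields

**Lemma 3.** *Let $v$ be a real, bounded, stationary and ergodic field on $\mathbb R^2$, with $\Lambda v=\kappa_cv$. Let $m$ be its spectral measure restricted to a half-open semicircle. Then $\mathbb Ev^2=2|m|$ and $\mathbb E[v^2G(\Lambda)v^2]=-2a\,\mathcal E(m)$.*

*Proof.* Let $\varsigma$ and $\Sigma$ be the full spectral measures of $v$ and $v^2$. Since $\varsigma$ is even, $\mathbb Ev^2=2|m|$. By ergodicity, $\Sigma(\{0\})=4|m|^2$.

Suppose that $0<|\mathbf q|^2<4\kappa_c$. Then $\mathbf q=\mathbf k_1+\mathbf k_2$ for a unique unordered pair of critical vectors, and these are not parallel. Let $v_1$ and $v_2$ be obtained from $v$ by smooth Fourier cutoffs to short arcs $I_1$ and $I_2$ around them. The field $v^2-2v_1v_2$ has no spectrum near $\mathbf q$.

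For fixed $\mathbf x$, the field $\mathbf y\mapsto v_i(\mathbf x+\mathbf y)\overline{v_i(\mathbf y)}$ has spectrum in $I_i-I_i$. These two symmetric sets meet only at 0, because chords of $I_i$ are nearly perpendicular to $\mathbf k_i$. By ergodicity, the expectation of the product of the two fields factorises. So the covariance of $v_1v_2$ is the product of the covariances of $v_1$ and $v_2$. It follows that $\Sigma=2\varsigma*\varsigma$ on $0<|\mathbf q|^2<4\kappa_c$.

Let $2Z$ be the mass of $\Sigma$ on $|\mathbf q|^2=4\kappa_c$. Using (5.1), we obtain
$$\begin{aligned}\mathbb E[v^2G(\Lambda)v^2]&=4|m|^2G(0)+4\iint_{\theta\ne\theta'}(G_++G_-)(\theta-\theta')\,dm\,dm+2ZG(4\kappa_c)\\&=-2a\,\mathcal E(m)+2G(4\kappa_c)\Big(Z-\sum m(\{\theta\})^2\Big).\end{aligned}$$
This calculation holds for any smooth $G$, if $a$ and $aB$ are defined by (5.1).

Take $G(\kappa)=3\kappa-4\kappa_c$. Then $a$ and $aB$ vanish, while $G(4\kappa_c)\ne0$. The left side is
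$$12\,\mathbb E[v^2|\nabla v|^2]-4\kappa_c\,\mathbb Ev^4=4\,\mathbb E\,\nabla\cdot(v^3\nabla v)=0.$$
Hence $Z=\sum m(\{\theta\})^2$, which proves the lemma. ∎

To prove (a) and (b), decompose the limiting law of section 8.1 into ergodic components. Let a bar denote the average over components. By (8.4) and Lemma 3,
$$aE_{\min}\big(\overline{|m|}\big)^2\le aE_{\min}\overline{|m|^2}\le a\,\overline{\mathcal E(m)}\le\sigma\overline{|m|}.$$
Thus $\mathbb Ev^2=2\overline{|m|}\le I_*$. The sequence of solutions was arbitrary, so (a) follows.

In the case of equality, almost every component has $|m|=I_*/2$ and $\mathcal E(m)=E_{\min}|m|^2$. By Theorem 1, $m$ is a minimising star, so $v$ is a sum of $N$ standing waves. Their moduli are translation invariant. By ergodicity they are constant, with squares $I_*/(2N)$. Together with (8.2), this proves (b).

### 8.3. Approximate quasipatterns in periodic domains

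Unit vectors with rational coordinates are dense on the circle. Move the directions of the stable star slightly to such vectors. By section 2, the equations (2.1) have a nearby equilibrium, which is linearly stable to changes of its moduli and to new waves in every direction. Its wavevectors lie in a square lattice, and we pose (3.1) in the corresponding periodic domain.

At onset, the linearised period map has a semisimple eigenvalue $-1$ of finite multiplicity. The rest of its spectrum lies in a smaller disc. There is therefore a locally attracting centre manifold [18], whose coordinates $A_j$ correspond to all the lattice vectors on the critical circle.

Quadratic terms can be removed from the reduced map, since $(-1)^2\ne-1$. The cubic terms are those found in section 5. For $A=O(\sqrt\lambda)$, the second iterate thus adds $4\pi$ times the right side of (2.1) to $A$, with an error $O(\lambda^2)$.

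Varying the phases of our equilibrium gives a torus. Normal to this torus, the linearisation of (2.1) is symmetric and negative definite. As long as the distance $d$ from the torus is small compared with $\sqrt\lambda$, the next distance is at most $(1-c\lambda)d+O(\lambda^2)$. So a neighbourhood of radius $O(\lambda)$ is forward invariant. Attraction to the centre manifold supplies an open set of initial data for the PDE.

Apply this to a minimising star, which is stable by Theorem 1, and let the tolerance shrink. The resulting solutions satisfy $|U|\le M\sqrt\lambda$ for a fixed $M$, and have $I(U)/\lambda$ arbitrarily close to $I_*$. This proves (c). ∎

## 9. Conclusions

In the model of [9], 1:2 resonance selects both the even spacing of the waves and their number. A turbulent crystal of least free energy is a regular quasipattern, and its order passes through every large even number as the damping is reduced. The same pattern maximises the mean intensity among small solutions of the PDE. At exact resonance with Hamiltonian coupling it shares stability with an octave of other orders, which is consistent with the variety seen in simulations.

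The closest mathematical result is that of Edwin [15]. He showed that equally spaced masses minimise the energy on the line for the kernel $1/(1+x^4)$, and for higher even powers. Our function $K-g$ is a band-limited interpolant of the kind used there and in [14]. The present problem has a reduced self-coupling, which changes the optimal spacing, and its kernels need not be monotonic or positive. It is also posed on a circle of arbitrary length, with a remainder coming from the PDE. The linear programming bound is then generally not attained, and exact regularity requires the argument of section 6.2.

The results have limits. The threshold for $\varepsilon$ is not explicit, and the borderline case $e(\nu_*)=0$ is not covered. Theorem 3 takes $\lambda\to0$ at fixed damping and assumes an amplitude of order $\sqrt\lambda$. It does not construct exactly quasiperiodic solutions, determine the phases, or say which stable state a given initial condition will reach.

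Theorems 1 and 2 use the PDE only through (5.2), so they apply to any system with a coupling function of that form. We have not checked this form for the Navier–Stokes equations.

## Appendix A. Weakly nonlinear theory

Here we prove Lemma 1. Without the forcing, $\mathcal L_\kappa$ multiplies $e^{int}$ by $\Gamma+i(n-\Omega)$. For $0\le\kappa\le4\kappa_c$, these numbers are bounded away from zero, except for
$$\Delta=\Gamma+i(1-\Omega),$$
which belongs to $n=1$. The forcing term is $O(\varepsilon)$, and it sends this harmonic into $n=0,\pm2$.

Write $W_\kappa=wP_0^2+W'$, where $W'$ has no $e^{it}$ component. The $e^{it}$ component of $\mathcal N(P,P)$ is $Q_1P_0^2+O(\varepsilon)$. Also,
$$2\mathcal N(P_0,wP_0^2)=2Q_1wP_0^3+Q_2(wP_0+\bar w\bar P_0),$$
and the dot product of this with $P_0$ has mean $\mathrm{Re}(Q_2w)$. Eliminating $W'$ by a Neumann series therefore gives
$$(\Delta+\varepsilon^2Y)w=Q_1+\varepsilon y_1,\qquad G=\mathrm{Re}(Q_2w)+\varepsilon\,y_2\cdot w+y_3.\tag{A.1}$$
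The real $2\times2$ matrix $Y$ and the quantities $y_1,y_2,y_3$ are bounded uniformly in $\varepsilon$, together with their $\kappa$-derivatives. The cubic coefficient $C$ enters only $y_3$.

For $\kappa\le2\kappa_c$, $\Delta$ is bounded away from zero. Hence $G(0)=O(1)$ and $G_-=O_2(1)$.

For $\kappa=4\kappa_c\cos^2(\theta/2)$, section 4 gives $\kappa_c=1+O(\varepsilon)$ and $\Omega(4\kappa_c)=1-\varepsilon D/6+O(\varepsilon^2)$. Thus
$$6\Delta=\varepsilon(1+iD)+O(\varepsilon^2)+4\kappa_c(i-6\varepsilon\alpha_0)\sin^2(\theta/2),$$
where the $O(\varepsilon^2)$ term is independent of $\theta$.

Let $\Delta_0=\varepsilon(1+iD)+i\theta^2$. Both $|\Delta|$ and $|\Delta_0|$ are comparable to $\varepsilon+\theta^2$, and $6\Delta-\Delta_0=O((\varepsilon+\theta^2)^2)$. The upper bounds are preserved by $\theta\partial_\theta$ and its square. So $1/\Delta=6/\Delta_0+O_2(1)$.

By (A.1), $w=Q_1/\Delta+O_2(1)$, and therefore
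$$G_+=\frac6\varepsilon\,\mathrm{Re}\frac{Q_1Q_2}{1+i(D+\theta^2/\varepsilon)}+O_2(1)=-\frac{a_0}\varepsilon\,\ell\Big(\frac{\zeta^2}{\zeta^2+\theta^2/\varepsilon}\Big)+O_2(1),$$
where
$$a_0=\frac{6|Q_1Q_2|\sin\eta}{\sqrt{1+D^2}}>0.$$
Setting $\theta=0$ gives $a=a_0/\varepsilon+O(1)>0$. Substitution into (5.1) gives (5.2). ∎
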